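# Merging time and decay exponent of finite-core vortices in 2D decaying turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from below the time needed for vortices to merge in the 2D Euler equation. A fixed number of finite-core vortices of both signs are placed at random in a periodic box, with shapes prepared close to equilibrium with their mutual strain. We prove that, with probability tending to one as the area coverage $na^2$ tends to zero, no merging occurs during $(na^2)^{-1+\epsilon}$ turnover times, for any $\epsilon>0$. Up to $\epsilon$, this is the three-body merging time, previously obtained for point vortices by simulations and kinetic arguments. Within the scaling theory, it implies $\xi\le1$ for the decay exponent of the vortex density. The bound holds for every decreasing staircase profile, including staircase approximations of the Fermi-Dirac profile.

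---

Two-dimensional turbulence is a standard idealization of atmospheric, oceanic and magnetized plasma flows, and its free decay is a simple example of self-organization. After a short transient, most of the vorticity sits in isolated vortices. These advect one another for long periods and occasionally merge, so that the population becomes sparser and its members larger. The main questions about this stage concern the profile of the vortices and the law $n\sim t^{-\xi}$ obeyed by their density.

If the energy is the only invariant, dimensional analysis gives $\xi=2$ [1]. If the core vorticity $\omega$ is also conserved [2], the radius $a$ satisfies $na^4=\text{const}$ and the coverage $na^2$ tends to zero. The turnover time $\tau=(\omega na^2)^{-1}$ then separates from the merging time $\tau_m$, which is proportional to $t$ in a scaling regime. As noted in [3,4],

$$
\tau_m\sim\tau\,(na^2)^{-\alpha}\quad\Longrightarrow\quad \xi=\frac{2}{1+\alpha}.\tag{1}
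$$

Batchelor's law corresponds to $\alpha=0$. A cross-section estimate for binary collisions gives $\alpha=1/2$ and $\xi=4/3$.

Simulations and experiments mostly find $\xi\approx0.7$ [5–7]. Laval, Chavanis, Dubrulle and Sire [8] showed that the measured value depends on the small-scale dissipation. Their viscous run reached $\xi\approx1.2$, while their inviscid run, expressed in local units, drifted upwards to $0.8$–$0.9$. They read this drift as a trend towards the Kirchhoff model of point vortices with merging rules. For that model, a numerical renormalization procedure and a three-body kinetic argument give $\alpha=1$ and $\xi=1$ [3,4] (see also [9]). Whether a continuous fluid respects this time scale was left open. Real vortices have infinitely many internal modes, which might spoil the point-vortex description long before $\tau_m$.

Rigorous results for the Euler equation have not reached this regime. Concentrated vortices follow a given point-vortex trajectory for a time of order $\tau\ln(1/na^2)$ [10,11], and this can fail afterwards [12]. Longer times are known for special arrangements, such as expanding triples, leapfrogging quartets, or a pair in a bounded domain [13–15]. The closest general result is due to Meyer [16]. Nearly circular vortices stay concentrated up to $\tau(na^2)^{-1/2}$, within a logarithm, *provided that they stay apart*. He verifies this proviso when all vortices in the plane have the same sign. For mixed signs, he points out that it is not known to follow from the initial data beyond the logarithmic time.

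Here we prove separation and concentration together, for mixed signs and random positions, up to $\tau(na^2)^{-1+\epsilon}$. The price is a much narrower class of initial shapes than in [16].

We take $a$ and $\omega^{-1}$ as units and call $L$ the side of the periodic box, so that $na^2\sim L^{-2}$ and $\tau\sim L^2$. The velocity is $u=\nabla^\perp\psi$, where $\nabla^\perp=(\partial_y,-\partial_x)$, $\psi=G*\omega$, and $G$ is the periodic Green function of $-\Delta$. There are $N\ge2$ vortices, with profiles

$$
\omega_j(r)=s_j\sum_{c\in\mathcal C_j}b_c\,\mathbf 1(r<a_c),\qquad s_j=\pm1,\quad b_c>0.\tag{2}
$$

Each $\mathcal C_j$ is a finite set of contours with distinct radii $a_c$. Different vortices may have different profiles, and their circulations $\Gamma_j$ add up to zero. Constants $C$ depend on $N$, the profiles and $\epsilon$, but not on $L$.

**Theorem.** *Let $0<\epsilon<1$ and $R=L^{\epsilon/5}$. For all large $L$ there is a family of initial vorticities $\omega_{X,h}$, given by Eq. (13) below. It is indexed by all positions $X=(X_1,\dots,X_N)$ with mutual distances at least $5R$, and by wave amplitudes $h$ in a finite-dimensional ellipsoid. Its contours are analytic, enclose the areas $\pi a_c^2$, and lie within $C/R$ of the circles (2) centred at the $X_j$.*

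*Draw $X$ and $h$ independently and uniformly. With probability at least $1-L^{-\epsilon/2}$, the solution of the Euler equation has the following properties for all $0\le t\le L^{4-\epsilon}$.*

1. *The centroids $Y_j$ of the vortices remain at least $R$ apart.*
2. *The region enclosed by each contour $c\in\mathcal C_j$ lies between the discs of radii $a_c\pm C/R$ centred at $Y_j$.*
3. *The centroids obey Kirchhoff's equations in the form*

$$
\dot Y_j=\sum_{k\ne j}\Big[\Gamma_k\nabla^\perp G(Y_j-Y_k)+O\big(|Y_j-Y_k|^{-3}\big)\Big].\tag{3}
$$

In the state $\omega_{X,0}$, each vortex is adjusted to the strain of the others. The variable $h$ adds very weak Kelvin waves.

For point vortices, close encounters can be counted with Liouville's theorem [17]. This cannot be transferred to the fluid by comparing trajectories, because chaos amplifies any algebraically small error in a logarithmic time. We construct instead a finite system for the positions and the waves, which solves the Euler equation with an *exponentially* small error and nearly preserves the uniform ensemble. The proof has seven steps. It draws on high-order expansions for interacting vortices [18], the iterative construction of slow manifolds [19], adiabatic decoupling to all orders [20], and the use of invariant or quasi-invariant measures for truncated equations [21].

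The first step is to write the contour dynamics [22] and its linearization. We identify the plane with $\mathbb C$ and set $x\times y=\operatorname{Im}(\bar xy)$. A contour of vortex $j$ is a curve $\gamma_c(\theta)=X_j+\zeta_c(\theta)$, with $\zeta_c$ close to $\zeta_c^0=a_ce^{is_j\theta}$. It contributes $b_c$ times its winding number to the vorticity. With a prime denoting $\partial_\theta$, the velocity on the contour is

$$
U_c(\theta)=\sum_{\tilde c}b_{\tilde c}\int G\big(\gamma_c(\theta)-\gamma_{\tilde c}(\tilde\theta)\big)\,\gamma'_{\tilde c}(\tilde\theta)\,d\tilde\theta.\tag{4}
$$

For any moving contours, $\partial_t\omega+u\cdot\nabla\omega$ is the measure $b_c\mathcal E_c\,d\theta$ carried by the curves, where the defect is

$$
\mathcal E_c=(\dot\gamma_c-U_c)\times\gamma_c'=\dot\gamma_c\times\gamma_c'-\partial_\theta\,\psi(\gamma_c).\tag{5}
$$

The integral $\int\mathcal E_c\,d\theta$ is the rate of change of the signed area. We drop the index $c$ when possible.

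A displacement $\delta\gamma$ changes the vorticity by $b\,g\,d\theta$, where $g=\delta\gamma\times\gamma'$. Let $\mathcal Gg$ be the right-hand side of (4) with $g$ in place of $\gamma'$. Then

$$
\delta[\psi(\gamma)]=U\times\delta\gamma+\mathcal Gg,\qquad
\delta(\dot\gamma\times\gamma')=\dot g+\partial_\theta(\dot\gamma\times\delta\gamma).
$$

For any numbers $\Omega_c$ independent of $\theta$, we therefore have

$$
\delta\mathcal E=\dot g-\mathcal Ag+\partial_\theta(f\times\delta\gamma),\qquad
\mathcal A=-\partial_\theta(\Omega-\mathcal G),\qquad
f=\dot\gamma+\Omega\gamma'-U.\tag{6}
$$

All functions $g$ below have zero mean on each contour. The operator $\Omega-\mathcal G$ is symmetric for $\langle g,\tilde g\rangle=\sum_cb_c\int g_c\tilde g_c\,d\theta$. Hence $\mathcal A$ is Hamiltonian, meaning that it is real and satisfies

$$
\varpi(\mathcal Ag,\tilde g)+\varpi(g,\mathcal A\tilde g)=0,\qquad
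\varpi(g,\tilde g)=\langle\partial_\theta^{-1}g,\tilde g\rangle .
$$

This is the usual symplectic form for vortex patches [23].

We measure functions through their Fourier coefficients, with the submultiplicative norms

$$
\|\varphi\|_q=\sum_{c,m}(1+|m|)^qe^{\sigma|m|}|\varphi_{c,m}|,\qquad 0\le\sigma\le\sigma_0 .
$$

For functions of two angles, $|m|$ is replaced by $|m|+|\tilde m|$. We fix $\sigma_0\in(0,1)$ so that $e^{2\sigma_0}a_c<a_{\tilde c}$ whenever $a_c<a_{\tilde c}$ in the same vortex. Let $\mathcal D$ be the set of positions whose mutual distances $d_{jk}$ all exceed $R$. For $X\in\mathcal D$, the kernel in (4) splits as

$$
G=G^0+\kappa^{\rm in}+\kappa^{\rm ex}+\text{const}.\tag{7}
$$

The constant does not depend on the angles and drops out. The first two terms vanish between different vortices. Within one vortex they are

$$
G^0=-\frac1{2\pi}\ln\big|\zeta^0_c(\theta)-\zeta^0_{\tilde c}(\tilde\theta)\big|,\qquad
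\kappa^{\rm in}=-\frac1{2\pi}\operatorname{Re}\ln Q,\qquad
Q=\frac{\zeta_c(\theta)-\zeta_{\tilde c}(\tilde\theta)}{\zeta^0_c(\theta)-\zeta^0_{\tilde c}(\tilde\theta)}.
$$

Here $Q-1$ is linear in $\zeta-\zeta^0$, and $\|Q-1\|_q\le C\|\zeta-\zeta^0\|_{q+1}$. For $c\ne\tilde c$, this follows by expanding the inverse of the denominator in a geometric series. For $c=\tilde c$, it holds because $(e^{im\theta}-e^{im\tilde\theta})/(e^{i\theta}-e^{i\tilde\theta})$ is a sum of $|m|$ monomials of degree at most $|m|+1$.

The term $\kappa^{\rm ex}$ is the Taylor series of $G$ in powers of $\zeta_c(\theta)-\zeta_{\tilde c}(\tilde\theta)$, without its constant term. Within one vortex, only the regular part of $G$ is expanded. The coefficients of order $p$ are bounded by $(C/R)^p$, so $\kappa^{\rm ex}$ and its derivatives in $X$ and $\zeta$ are $O(1/R)$.

Finally, $G^0$ acts as a bounded Fourier multiplier. Thus, for $q=0,1$, the kernel $\kappa=\kappa^{\rm in}+\kappa^{\rm ex}$ and the velocity $U$ are analytic maps from a fixed small ball of $\|\zeta-\zeta^0\|_{q+1}$ into the space normed by $\|\cdot\|_q$. Their derivatives of each order in $(X,\zeta)$ are bounded uniformly in $L$ and $\sigma$.

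The second step is to locate the spectrum of isolated circular vortices. They satisfy $U=\Omega^0\zeta^{0\prime}$. The corresponding operator $\mathcal A_0$ acts on mode $m$ of each vortex as $-im(\Omega^0-\mathcal G_m)$, where

$$
\Omega_c^0=\frac12\sum_{\tilde c}b_{\tilde c}\min\Big(1,\frac{a_{\tilde c}^2}{a_c^2}\Big),\qquad
(\mathcal G_m)_{c\tilde c}=\frac{b_{\tilde c}}{2|m|}\Big(\frac{a_<}{a_>}\Big)^{|m|}.\tag{8}
$$

Here $a_<$ and $a_>$ are the smaller and the larger of the two radii. Writing $g_c=a_c\varphi_c$, one finds

$$
\sum_cb_c\bar g_c\,[(\Omega^0-\mathcal G_1)g]_c=\frac14\sum_{c,\tilde c}b_cb_{\tilde c}\,a_<^2\,|\varphi_c-\varphi_{\tilde c}|^2 .
$$

So $\Omega^0-\mathcal G_1$ is nonnegative, and it vanishes only on $g_c\propto a_c$, which is a translation. For $|m|\ge2$, the entries of $\mathcal G_m$ are positive and at most half those of $\mathcal G_1$. Hence $\Omega^0-\mathcal G_m\ge\Omega^0/2$.

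Introduce the Hermitian product

$$
(g,\tilde g)=\sum_{c,\,m\neq0}\frac{b_c}{|m|}\,\bar g_{c,m}\,\tilde g_{c,m}.
$$

The complexified space splits orthogonally into the $2N$ translations $\mathcal H_0$ and the waves $\mathcal H_\pm$ with $\pm m>0$. The operator $\mathcal A_0$ is anti-Hermitian, with eigenvalues $-i\nu$. These satisfy $\nu=0$ on $\mathcal H_0$ and $\pm\nu\ge\nu_0|m|$ on $\mathcal H_\pm$, for some fixed $\nu_0>0$. This gap is the only spectral information we need.

The third step is to adjust the shapes to the strain. We take $\sigma=\sigma_0$ and fix an integer $K>500/\epsilon$. In this step and the next, order symbols also apply to all derivatives in $X$. We claim that there are smooth functions $\zeta(X)$, $V(X)$ and $\Omega(X)$ on $\mathcal D$, whose contours have exactly the prescribed areas, such that for $\dot X=V$

$$
\|\zeta-\zeta^0\|_2,\ \ V,\ \ \Omega-\Omega^0=O(R^{-1}),\qquad \|f\|_1=O(R^{-K}).\tag{9}
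$$

Here $f=V+V\cdot\nabla_X\zeta+\Omega\zeta'-U$.

The circles, with $V=0$ and $\Omega=\Omega^0$, give $f=O(R^{-1})$. Suppose that $f=O(R^{-p})$, and add corrections $(y,v,o)$ of order $R^{-p}$ to $(\zeta,V,\Omega)$. They change $f$ by $\Lambda+O(R^{-p-1})$, where

$$
\Lambda=v+o\,\zeta^{0\prime}+\Omega^0y'-DU^{\rm in}(\zeta^0)\,y
$$

and $U^{\rm in}$ is $U$ without $\kappa^{\rm ex}$. The terms $v\cdot\nabla_X\zeta$ and $V\cdot\nabla_Xy$ belong to the remainder. By (6),

$$
\Lambda\times\zeta^{0\prime}=v\times\zeta^{0\prime}-\mathcal A_0(y\times\zeta^{0\prime}).
$$

The first term spans the translations. The second spans the waves, and inverting $\mathcal A_0$ on the waves gains one derivative. Moreover $f\times\zeta'$ has zero mean, since the areas do not depend on $X$. The mean of $f\times\zeta^{0\prime}$ is therefore $O(R^{-p-1})$. We can thus cancel the normal part of $f$ to this order by a choice of $v$ and of a radial $y$ for which $y\times\zeta^{0\prime}$ has zero mean.

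A further displacement $y=\phi\,\zeta^{0\prime}$ is a reparametrization. Together with $o$ it contributes $(o+\Omega^0\phi')\zeta^{0\prime}$ to $\Lambda$, and this cancels the remaining tangential part. The areas have changed by $O(R^{-p-1})$ and are restored by a dilation of each contour of that order. Induction on $p$ proves (9).

The field $V$ nearly preserves a volume. Let $\mathcal T\delta X=(\delta X\cdot\nabla_X\gamma)\times\gamma'$, and let $W(X)$ be the matrix of the form $\varpi(\mathcal T\delta X,\mathcal T\delta\tilde X)$. For circles this form is $\sum_j\Gamma_j\,\delta X_j\times\delta\tilde X_j$. Hence $W=W_0+O(R^{-1})$, with $W_0$ constant and invertible.

If $\delta X$ follows the linearization of $\dot X=V$, then (6) and (9) show that $g=\mathcal T\delta X$ obeys $\dot g=\mathcal Ag+O(R^{-K})|\delta X|$. Since $\mathcal A$ is Hamiltonian,

$$
V\cdot\nabla W+(DV)^TW+W\,DV=O(R^{-K}).
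$$

Multiplying by $W^{-1}$ and taking the trace gives

$$
\operatorname{div}(\rho V)=O(R^{-K}),\qquad \rho=\Big(\frac{\det W}{\det W_0}\Big)^{1/2}=1+O(R^{-1}).\tag{10}
$$

The fourth step is to find a conserved norm for the waves. From now on $\sigma=1/L$. Let $m_0=\lceil\ln^2L\rceil$, and let $\mathcal A^\flat$ be $\mathcal A$ with $\kappa$ truncated to $|m|,|\tilde m|\le m_0$. Since $\kappa$ is bounded in the norm with weight $\sigma_0$, the neglected operator is $O(e^{-\sigma_0m_0/2})$, which is smaller than any power of $L$.

The operator $\mathcal A^\flat$ is Hamiltonian. It leaves each mode $|m|>m_0$ invariant, and acts there as the anti-Hermitian matrix $-im(\Omega-\mathcal G_m)$. On the block of low modes $|m|\le m_0$ it equals $\mathcal A_0+O_*(R^{-1})$, where $O_*$ allows a power of $\ln L$. All our norms are equivalent on that block up to such powers.

We now decouple the three subspaces within the low block. With $J=\operatorname{sgn}m$, a real operator $B$ is Hamiltonian exactly when $B^*J+JB=0$. The projectors on $\mathcal H_0$ and $\mathcal H_\pm$ are self-adjoint and commute with $J$, and complex conjugation exchanges $\mathcal H_+$ and $\mathcal H_-$. The block-diagonal and off-diagonal parts of a Hamiltonian matrix are therefore Hamiltonian.

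Suppose that the generator is $\mathcal A_0+B_{\rm d}+B_{\rm o}$, with diagonal part $B_{\rm d}=O_*(R^{-1})$ and off-diagonal part $B_{\rm o}=O_*(R^{-p})$. In an eigenbasis of $\mathcal A_0$, the equation $[\mathcal A_0,\chi]=-B_{\rm o}$ involves only divisors of modulus at least $\nu_0$. It has a unique off-diagonal solution $\chi=O_*(R^{-p})$. This solution is Hamiltonian, because commutation with $\mathcal A_0$ is an injective map of the finite-dimensional space of off-diagonal Hamiltonian matrices into itself.

The substitution $g=e^{\chi}\tilde g$ gives the new Hamiltonian generator

$$
e^{-\chi}(\mathcal A_0+B_{\rm d}+B_{\rm o})e^{\chi}-e^{-\chi}\,V\cdot\nabla e^{\chi}=\mathcal A_0+B_{\rm d}+O_*(R^{-p-1}).
$$

After finitely many such substitutions we have an operator $S(X)=1+O_*(R^{-1})$, equal to the identity on the high modes, such that

$$
\mathcal AS-V\cdot\nabla S=S\mathcal Z+O_*(R^{-K}).\tag{11}
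$$

The error is a bounded operator for $\|\cdot\|_0$. The operator $\mathcal Z$ is Hamiltonian, block-diagonal on the low modes, and equal to $\mathcal A^\flat$ on the high ones. Since $J=\pm1$ on $\mathcal H_\pm$, it is anti-Hermitian on the waves.

Let $M=\lfloor L^6\rfloor$, and let $\mathcal F$ be the space of real waves with $|m|\le M$. Its dimension is at most $CM$. We give it the norm

$$
|h|_{\mathcal F}^2=\sum_{c,m}\frac{b_c\lambda_m^2}{|m|}|h_{c,m}|^2,\qquad
\lambda_m=\begin{cases}1,&|m|\le m_0,\\ e^{|m|/L},&|m|>m_0.\end{cases}
$$

Then $\mathcal Z$ preserves $\mathcal F$ and is antisymmetric for this norm, hence traceless. By the Cauchy–Schwarz inequality,

$$
|h|_{\mathcal F}\le C\|h\|_0,\qquad \|h\|_q\le CM^{q+1}|h|_{\mathcal F}.\tag{12}
$$

The fifth step is to define the ensemble and its truncated dynamics. The vorticity $\omega_{X,h}$ is the one bounded by the contours

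$$
\gamma_c=X_j+\zeta_c\Big(1+\frac{2g_c}{\zeta_c\times\zeta_c'}\Big)^{1/2},\qquad \zeta=\zeta(X),\quad g=S(X)h.\tag{13}
$$

The ellipsoid of the theorem is $|h|_{\mathcal F}\le\eta=L^{-40}$. The areas are exact, because $(\gamma-X)\times\gamma'=\zeta\times\zeta'+2g$. Also $\partial_g\gamma\times\gamma'=1$, so for any motion of $X$ and $h$

$$
\mathcal E=\dot g+\mathcal T(X,g)\dot X-U\times\gamma',
$$

where $\mathcal T(X,g)$ is defined as before, at fixed $g$.

The last two terms are analytic in $g$, from $\|\cdot\|_1$ to $\|\cdot\|_0$. For $\dot X=V$, Eqs. (6) and (9) give their Taylor expansion as $-\mathcal Ag+O(R^{-K})+O(\|g\|_1^2)$. Writing $\dot X=V+\beta$ and using (11), we obtain

$$
S^{-1}\mathcal E=\dot h-\mathcal Zh+\mathcal B(X,h)\beta+\mathcal N(X,h).\tag{14}
$$

Here $\mathcal B\beta=S^{-1}[\mathcal T(X,Sh)\beta+(\beta\cdot\nabla S)h]$. This map has bounded first derivatives and differs by $o(1)$ from the fixed isomorphism of $\mathbb R^{2N}$ onto the translations. By our choice of $K$, the remainder satisfies

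$$
\|\mathcal N\|_0+\|\nabla_X\mathcal N\|_0\le C\big(L^{-100}+\|h\|_1^2\big),\qquad
\|D_h\mathcal N\,\tilde h\|_0\le C\big(L^{-100}+\|h\|_1\big)\|\tilde h\|_1.\tag{15}
$$

All terms of (14) have zero mean. We require all its modes $|m|\le M$ to vanish. Let $\Pi_0$ and $\Pi$ be the projectors on the translations and on $\mathcal F$. The requirement is the smooth system

$$
\begin{aligned}
\dot X&=V+\beta,&\beta&=-(\Pi_0\mathcal B)^{-1}\Pi_0\mathcal N,\\
\dot h&=\mathcal Zh+F,&F&=-\Pi(\mathcal B\beta+\mathcal N).
\end{aligned}\tag{16}
$$

Only the modes $|m|>M$ of $\mathcal B\beta+\mathcal N$ remain in the defect. They carry a weight at least $e^{M/L}$ in $\|\cdot\|_0$, so

$$
\sup_\theta|\mathcal E|\le Ce^{-L^5}.\tag{17}
$$

In the region $|h|_{\mathcal F}\le2\eta$, Eq. (12) gives $\|h\|_1\le CL^{-28}$. By (15), $\beta$, $\nabla_X\beta$ and $|F|_{\mathcal F}$ are $O(L^{-56})$. The operator $D_hF$ has norm $O(L^{-16})$ on $\mathcal F$, and hence trace $O(L^{-10})$.

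Let $t_*$ be the first time at which some $d_{jk}$ equals $2R$. Two estimates follow for $t\le\min(t_*,L^4)$.

- Since $\mathcal Z$ is antisymmetric, $|h(t)|_{\mathcal F}\le\eta+CL^{-52}=\eta(1+CL^{-12})$. This enlarged ellipsoid has $1+O(L^{-6})$ times the volume of the initial one.
- By (10), the divergence of (16) relative to $\rho\,dX\,dh$ is $O(L^{-10})$. The flow therefore changes this measure by a factor $1+O(L^{-6})$.

The initial density is uniform, and it excludes only a fraction $O(R^2/L^2)$ of the positions. The flow is one-to-one and $\rho=1+o(1)$. Integrating over $h$, we obtain an approximate Liouville theorem: for every $\varphi\ge0$ and $t\le L^4$,

$$
\mathbb E\big[\varphi(X(t))\,\mathbf 1(t<t_*)\big]\le\frac{2}{L^{2N}}\int\varphi(X)\,dX.\tag{18}
$$

The sixth step is to count close encounters. Let $\bar\omega$ and $\bar u$ be the vorticity and velocity given by (13) and (16). When $d_{jk}\le4R$, we lift vortices $j$ and $k$ to the plane and call their combined vorticity $\bar\omega_{jk}$. Their angular impulse, in a form that is also valid for a neutral pair, is

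$$
I=\frac12\iint\bar\omega_{jk}(x)\,\bar\omega_{jk}(y)\,|x-y|^2\,dx\,dy=\Gamma_j\Gamma_kd_{jk}^2+O(R).
$$

By (17), up to an exponentially small term,

$$
\dot I=\iint\bar\omega_{jk}(x)\,\bar\omega_{jk}(y)\,(x-y)\cdot\big(\bar u(x)-\bar u(y)\big)\,dx\,dy .
$$

The planar velocity $u_{jk}$ induced by the pair itself contributes nothing, whatever the shapes of the two vortices. Indeed $\int\bar\omega_{jk}u_{jk}=0$ and $\int\bar\omega_{jk}\,x\cdot u_{jk}=0$, because the Biot–Savart kernel is odd and orthogonal to its argument.

The regular part of $G$ contributes $O(R/L^2)$ to $\bar u(x)-\bar u(y)$. A third vortex $l$ contributes $O(R/d_{jl}^2)$. This follows from the mean value theorem if $d_{jl}>10R$, and otherwise from the bound $C/R$ on each of the two velocities. Hence, for $t<t_*$,

$$
|\dot I|\le CR^2\Big(L^{-2}+\sum_{l\ne j,k}d_{jl}^{-2}\Big).\tag{19}
$$

Let $T=L^{4-\epsilon}$. If $t_*\le T$, some pair has crossed from distance $4R$ to distance $2R$, and its $I$ has changed by at least $11|\Gamma_j\Gamma_k|R^2$. Therefore

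$$
\mathbf 1(t_*\le T)\le C\sum_{j\ne k}\int_0^T\mathbf 1(t<t_*)\,\mathbf 1(d_{jk}\le4R)\Big(L^{-2}+\sum_{l\ne j,k}d_{jl}^{-2}\Big)dt .
$$

We take expectations with (18), remembering that $d_{jl}\ge2R$. The close pair gives a factor $R^2/L^2$, and the third vortex a factor $L^{-2}\ln L$. For large $L$,

$$
\mathbb P(t_*\le T)\le C\,T\,\frac{R^2\ln L}{L^4}\le L^{-\epsilon/2}.\tag{20}
$$

The three-body scaling appears here without any assumption of molecular chaos.

The last step is to return to the Euler equation. Assume $t_*>T$. Let $u$ be the solution with initial vorticity $\omega_{X,h}$. It exists for all times, is unique, and transports the vorticity by an area-preserving homeomorphism [24].

By (9) and (12), the approximate contours are uniformly close to circles in $C^2$. A patch with such a boundary has a uniformly bounded velocity gradient [25], so $\|\nabla\bar u\|_\infty\le C$. Let $w=u-\bar u$, with stream function $\psi_w$. The energy identity for $w$ gives

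$$
\frac12\frac{d}{dt}\|w\|_{L^2}^2\le C\|w\|_{L^2}^2+\sum_cb_c\Big|\int\mathcal E_c\,\psi_w(\gamma_c)\,d\theta\Big| .
$$

Each $\mathcal E_c$ has zero mean. The trace and Poincaré inequalities, on a disc of fixed radius around each vortex, bound the last term by $Ce^{-L^5}\|w\|_{L^2}$. Since $w(0)=0$ and $t\le L^4$, Gronwall's lemma gives

$$
\|w\|_{L^2}\le Ce^{CL^4-L^5}\le e^{-L^5/2}.
$$

The field $w$ is divergence-free with bounded curl, so $\|w\|_\infty\le C(r^{-1}\|w\|_{L^2}+r)$ for $0<r\le1$. Choosing $r=e^{-L^5/4}$ gives $\|w\|_\infty\le Ce^{-L^5/4}$.

Now let a point slide along an approximate contour, $\bar x(t)=\gamma_c(\theta(t),t)$, with $\dot\theta=(U-\dot\gamma)\cdot\gamma'/|\gamma'|^2$. By (17), $\dot{\bar x}=\bar u(\bar x)+O(e^{-L^5})$. The fluid particle $x(t)$ that starts at the same point satisfies

$$
\frac{d}{dt}|x-\bar x|\le C|x-\bar x|+Ce^{-L^5/4}.
$$

Hence $|x-\bar x|\le e^{-L^5/5}$ up to time $T$. The exact and approximate contours are uniformly close as parametrized curves, so their winding numbers agree outside a thin neighbourhood. Together with (9), this gives $Y_j=X_j+O(1/R)$ and proves properties 1 and 2.

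For property 3, write $\omega_j$ for the transported vorticity of vortex $j$. Then

$$
\Gamma_j\dot Y_j=\sum_k\iint\omega_j(x)\,\omega_k(y)\,\nabla^\perp G(x-y)\,dx\,dy .
$$

The term $k=j$ vanishes by oddness. In the other terms we expand about the centroids. The linear terms vanish and the remainder is $O(|Y_j-Y_k|^{-3})$. This proves the theorem. ∎

In physical units, the theorem states that

$$
\tau_m\gtrsim\tau\,(na^2)^{-1+\epsilon/2}
$$

with probability tending to one. Since $\epsilon$ is arbitrary, the exponents in (1) satisfy $\alpha\ge1$ and $\xi\le1$.

This conclusion can be stated without a scaling hypothesis for a renormalized cascade modelled on that of [3]. There $N$ is fixed, and after each merging the density is multiplied by $(N-1)/N$ while $\omega$ and $na^4$ are held constant. The reduced size $L$ then grows geometrically, and $n\propto L^{-4}$. Let each stage evolve under the Euler equation, from a fresh sample of our ensemble, until two vortices come within a fixed number of radii.

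The probabilities (20) are summable over the stages. By the Borel–Cantelli lemma, almost surely all but finitely many stages last at least $L^{4-\epsilon}$. It follows that $n(t)\gtrsim t^{-4/(4-\epsilon)}$ at large times. If $\epsilon$ decreases to zero slowly enough along the cascade, the probabilities remain summable, and almost surely

$$
\limsup_{t\to\infty}\frac{\ln(1/n)}{\ln t}\le1 .
$$

The Kirchhoff value $\xi=1$, towards which the inviscid data of [8] were drifting, is thus an upper bound for the Euler dynamics of these vortices. The values $2$ and $4/3$ are excluded. The value $1.2$ of the viscous run also lies above the bound, in agreement with its attribution to viscosity.

The result has definite limits. It is one-sided: we do not prove that mergings occur on the three-body time scale. The number $N$ is fixed, and the initial shapes are adjusted to the strain up to very weak waves. We do not follow the fluid through a merging, so for a freely evolving flow the passage from $\tau_m$ to $\xi$ still rests on the scaling relation (1).

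Finally, the vortex profile enters the proof only through the spectral gap that follows from (8), and this gap exists for every decreasing staircase. The theorem therefore covers arbitrarily fine staircase approximations of the Fermi-Dirac profile reported in [8], as well as those of a Gaussian. The constants depend on the staircase, but the exponent does not. By property 2, each profile survives the mutual straining for the whole time $L^{4-\epsilon}$. In this ensemble, any selection of a universal profile must therefore come from the mergings themselves.

---

[1] G. K. Batchelor, Phys. Fluids Suppl. II **12**, 233 (1969).

[2] G. F. Carnevale, J. C. McWilliams, Y. Pomeau, J. B. Weiss and W. R. Young, Phys. Rev. Lett. **66**, 2735 (1991).

[3] C. Sire and P.-H. Chavanis, Phys. Rev. E **61**, 6644 (2000).

[4] C. Sire, P.-H. Chavanis and J. Sopik, arXiv:1006.3206.

[5] J. B. Weiss and J. C. McWilliams, Phys. Fluids A **5**, 608 (1993).

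[6] A. E. Hansen, D. Marteau and P. Tabeling, Phys. Rev. E **58**, 7261 (1998).

[7] D. G. Dritschel, R. K. Scott, C. Macaskill, G. A. Gottwald and C. V. Tran, Phys. Rev. Lett. **101**, 094501 (2008).

[8] J.-P. Laval, P.-H. Chavanis, B. Dubrulle and C. Sire, Phys. Rev. E **63**, 065301 (2001).

[9] Y. Pomeau, J. Plasma Phys. **56**, no. 3 (1996).

[10] C. Marchioro and M. Pulvirenti, Commun. Math. Phys. **154**, 49 (1993).

[11] P. Buttà and C. Marchioro, SIAM J. Math. Anal. **50**, 735 (2018).

[12] M. Donati, *Construction of unstable concentrated solutions of the Euler and gSQG equations*, Discrete Contin. Dyn. Syst. (2024).

[13] S. Zbarsky, Commun. Math. Phys. **388**, 707 (2021).

[14] Z. Hassainia, T. Hmidi and N. Masmoudi, *Rigorous derivation of the leapfrogging motion for planar Euler equations*, Invent. Math. (2025).

[15] D. Cao and G. Wang, arXiv:2609.00645.

[16] D. Meyer, arXiv:2506.01477.

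[17] D. Dürr and M. Pulvirenti, Commun. Math. Phys. **85**, 265 (1982).

[18] T. Gallay, Arch. Ration. Mech. Anal. **200**, 445 (2011).

[19] R. S. MacKay, *Slow manifolds*, in *Energy Localisation and Transfer* (World Scientific, 2004).

[20] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[21] J. Bourgain, Commun. Math. Phys. **166**, 1 (1994); N. Tzvetkov, Forum Math. Sigma **3**, e28 (2015).

[22] N. J. Zabusky, M. H. Hughes and K. V. Roberts, J. Comput. Phys. **30**, 96 (1979).

[23] J. Marsden and A. Weinstein, Physica D **7**, 305 (1983).

[24] V. I. Yudovich, Zh. Vychisl. Mat. Mat. Fiz. **3**, 1032 (1963).

[25] A. L. Bertozzi and P. Constantin, Commun. Math. Phys. **152**, 19 (1993).
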